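\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
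\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Hb}{\mathrm{H}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\title{The singular Hitchin system has no Fourier--Mukai mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Fourier--Mukai duality between Lagrangian fibrations with terminal singularities cannot be extended across a singular point: for every coherent extension of the Poincar\'e bundle, the transform of a point is bounded only if the point is smooth. Hence, on the moduli space of Higgs bundles of degree zero, Arinkin's transform extends to no open set containing a non-integral spectral curve. We then show that the singularities force a reconstruction theorem. For $G$ semisimple, a quasi-projective variety derived equivalent to the moduli space of topologically trivial $G$-Higgs bundles is isomorphic to it. In particular, these moduli spaces are not derived equivalent for non-isomorphic Langlands dual simple groups. In genus two we exclude groups with a factor of type $A_1$.
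\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Brief description}

Mirror symmetry for Higgs bundles is expected to be a Fourier--Mukai transform along the fibres of the Hitchin map. In degree zero the moduli space $\M_n$ is singular, and the fibres through its singular points are coarse compactified Jacobians. Franco and Pe\'on-Nieto \cite{FP} covered the singular locus by branes and proposed mirrors for them. No transform was known over these fibres, so they tested their proposal with a partial substitute. We show that the missing relative transform does not exist. The obstruction is local, and it is present at every singular point of every terminal Lagrangian fibration. It is also strong enough to exclude any other variety as a mirror, and for semisimple groups it allows us to recover the moduli space from its derived category.

\subsection{Mathematical background and motivation}

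Let $X$ be a smooth complex projective curve of genus $g\geq 2$ and $G$ a connected reductive group. The moduli space $\M_G$ of topologically trivial semistable $G$-Higgs bundles on $X$ carries a Lagrangian fibration $h:\M_G\to\Hb_G$ over an affine space \cite{Hi,Fa}. For Langlands dual groups the bases can be identified, and the smooth fibres are then dual abelian varieties \cite{HT,DP}. The exchange of $\mathrm{(BBB)}$-branes and $\mathrm{(BAA)}$-branes predicted by Kapustin and Witten \cite{KW} is usually tested with the resulting Fourier--Mukai transform. One therefore wants to extend this transform over the singular fibres.

For $\mathrm{GL}(n,\CC)$, Arinkin \cite{Ar} extended it over all integral spectral curves, and Melo, Rapagnetta and Viviani \cite{MRV} treated fine compactified Jacobians of reduced curves. Versions for Prym fibrations are given in \cite{GS,La}. In the Hitchin system these results concern smooth varieties or smooth orbifolds. For coarse compactified Jacobians, Kass \cite{Kas} proved an autoduality of Picard groups, and the lack of a derived version is the difficulty pointed out in \cite[Sections 1 and 6]{FP}.

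Recent work avoids the coarse space. P\u{a}durariu and Toda formulate the duality with quasi-BPS categories and limit categories on moduli stacks \cite{PT1,PT2}, and Toda has proved it over some loci of reducible spectral curves \cite{T1,T2}. This suggests that the derived category of $\M_G$ is the wrong object for mirror symmetry. It does not decide whether some other extension of the Poincar\'e bundle, or some other compactification of the dual fibration, could work.

The second question belongs to the reconstruction problem of Bondal and Orlov \cite{BO}. Their theorem was extended to Gorenstein varieties by Ballard \cite{Ba}, and Fourier--Mukai partners of moduli spaces of vector bundles are studied in \cite{Zu}. The Bondal--Orlov method needs an ample or anti-ample canonical bundle, whereas that of $\M_G$ is trivial.

\subsection{Our work}

Our first result holds for Lagrangian fibrations of symplectic varieties in general (see Section \ref{sc fibrations}).

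\begin{mainthm}\label{tm A}
Let $M\to B$ and $M'\to B$ be Lagrangian fibrations with dual generic fibres, and suppose that $M'$ has terminal singularities. Let $\Pp\in D^b(M\times_BM')$ be any complex that restricts to the Poincar\'e bundle on the generic fibre. Then the transform of the skyscraper sheaf $\Oo_x$ is a bounded complex if and only if $x$ is a smooth point of $M$.
\end{mainthm}

The transform is not assumed to be fully faithful, and $M'$ may be smooth. Some hypothesis on $M'$ is needed, since Weierstrass fibrations with Du Val points are derived self-dual \cite{BK}. To ensure that our moduli spaces are terminal, we make the following assumption throughout.

\begin{assumption}\label{assumption}
Either $g\geq 3$, or $g=2$ and $G$ has no simple factor of type $A_1$.
\end{assumption}

Write $h:\M_n\to\Hb_n$ for the Hitchin system of $\mathrm{GL}(n,\CC)$. Theorem \ref{tm A} shows that Arinkin's theorem is optimal for it.

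\begin{mainthm}\label{tm B}
Let $B\subset\Hb_n$ be a non-empty open set. The Poincar\'e bundle extends to a complex on $h^{-1}(B)\times_Bh^{-1}(B)$ defining an autoequivalence of $D^b(h^{-1}(B))$ if and only if every spectral curve over $B$ is integral.
\end{mainthm}

The failure can be seen on the branes of \cite{FP}. For any extension of the Poincar\'e bundle, infinitely many twists of a Cartan or Levi brane have unbounded transform (Corollary \ref{co branes}).

Next we allow an arbitrary variety on the other side.

\begin{mainthm}\label{tm C}
Let $Y$ be a quasi-projective variety.
\begin{enumerate}
\item If $G$ is semisimple and $D^b(Y)\simeq D^b(\M_G)$, then $Y\cong\M_G$.
\item If $G$ is simple, then $D^b(\M_G)\simeq D^b(\M_{G^\vee})$ if and only if $G\cong G^\vee$.
\item If $G$ is reductive, a dg equivalence $\Perf(\M_G)\to\Perf(Y)$ sends a general point of the geometric generic Hitchin fibre to a complex whose support has dimension at most $g\dim Z(G)$.
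\end{enumerate}
\end{mainthm}

Thus only the Jacobians coming from the centre of $G$ can be dualized. The bound in (3) is attained when $G$ is the product of a semisimple group and a torus. We also prove reconstruction for every singular terminal Lagrangian fibration over an affine base whose divisor class group has rank one (Corollary \ref{co rank one}).

The idea behind Theorem \ref{tm A} is the following. Since $M'$ is terminal, it contains a family $Z$ of ample curves in the fibres that avoids its singular locus. If the transform of $\Oo_x$ is bounded, then $\Pp$ carries the symplectic form on $Z$, through Hochschild homology, to a K\"ahler differential near $x$. A computation on the smooth fibres shows that its top power is a volume form. The Poisson structure forbids this at a singular point.

Transporting a two-form along a family of cycles or sheaves is an idea of Mumford \cite{Mum} and Mukai \cite{Muk}, developed by Donagi and Markman \cite{DM} and by Kuznetsov and Markushevich \cite{KuM}. We use it here as an obstruction.

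Our results concern transforms defined over open subsets of the base, and we make no claim about a single fibre taken in isolation. The cases excluded by Assumption \ref{assumption} are not settled here.

\subsection{Structure of the paper}

Section \ref{sc preliminaries} collects the results that we quote. In Section \ref{sc form} we construct the two-form and prove a smoothness criterion (Theorem \ref{tm smoothness}). Theorems \ref{tm A} and \ref{tm B} and the statement about branes are deduced in Section \ref{sc branes}. Section \ref{sc equivalences} studies derived equivalences of a terminal Lagrangian fibration, and Section \ref{sc reductive} applies this to prove Theorem \ref{tm C}.

\section{Preliminaries}\label{sc preliminaries}

Varieties are integral and quasi-projective, over $\CC$ unless another field is named. We write $D^b$ for the bounded derived category of coherent sheaves and $\Perf$ for the dg category of perfect complexes. Pull-backs, push-forwards and tensor products of complexes are derived. Functors between categories of perfect complexes are dg (quasi-)functors.

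\subsection{Symplectic varieties and Lagrangian fibrations}\label{sc fibrations}

A \emph{symplectic variety} \cite{Be} is a normal variety $M$ of dimension $2d$ with a symplectic form $\sigma$ on $M^{\reg}$ that extends regularly to a resolution. It has rational Gorenstein singularities, and $\sigma^d$ trivializes $\omega_M$. It is terminal if and only if $M^{\sing}$ has codimension at least $4$ \cite{Na}.

The notation $\Omega^p_M=\bigwedge^p\Omega^1_M$ always refers to K\"ahler differentials, not to their double dual. By normality the Poisson bracket extends to $M$, so it defines a bivector $\pi:\Omega_M^2\to\Oo_M$. By Kaledin \cite[Theorem 2.3]{Kal}, $M$ is a finite union of smooth, locally closed symplectic leaves. The open leaf is $M^{\reg}$, and the rank of $\pi$ at a point is the dimension of the leaf through it. In particular,
\begin{equation}\label{eq Poisson}
\pi^d:\Omega^{2d}_M\longrightarrow\Oo_M\ \text{ is surjective at } x \quad\Longleftrightarrow\quad x\in M^{\reg}.
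\end{equation}
Near a point of a leaf $S$, the space $M$ is a Poisson product of $S$ and a transversal slice. This is stated formally in \cite{Kal}. It holds analytically by the Weinstein splitting argument, which only uses local flows of Hamiltonian vector fields.

A \emph{Lagrangian fibration} is a projective surjection $h:M\to B$ with connected fibres onto a normal variety, whose general fibre is a Lagrangian submanifold of $M^{\reg}$. We call it terminal if $M$ is. Over a smooth dense open set $B^\circ\subset B$, which we shrink when needed, $M$ is a torsor under an abelian scheme $\Aa$. Hamiltonian flows identify the Lie algebra of $\Aa$ with $T^*B^\circ$. Over a small ball $\Delta\subset B^\circ$, a choice of Lagrangian section gives action-angle coordinates
\begin{equation}\label{eq action angle}
h^{-1}(\Delta)\cong\Aa|_\Delta=T^*\Delta/\Lambda,\qquad \sigma=\sum_{i=1}^d dt_i\wedge dz_i,
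\end{equation}
where the $t_i$ are coordinates on $\Delta$ and the $z_i$ are the associated linear coordinates on the fibres of $T^*\Delta$ (see \cite{DM}).

We write $k=\CC(B)$. The generic fibre $M_k$ is a torsor under the abelian variety $A=\Aa_k$. When $B$ is affine we write $B=\Spec R$.

\subsection{Higgs bundles and their moduli}\label{sc Higgs}

The Hitchin map $h:\M_G\to\Hb_G$ is a Lagrangian fibration \cite{Hi,Fa,Si,DP} of a symplectic variety, which is terminal under Assumption \ref{assumption}. The statement on singularities is proved for character varieties in \cite[Section 7]{HSS} and \cite{Sh}, and passes to $\M_G$ by Simpson's isosingularity theorem \cite[Section 10]{Si}.

If $G$ is not a torus, then $\M_G$ is singular at the trivial Higgs bundle. Indeed, the local model there is the symplectic reduction of $H^1(X,\CC)\otimes\mathfrak g$ by $G$. The centre contributes a smooth factor. The other factor is a cone with a symplectic form of weight $2$ and no functions of weight $1$. If it were smooth, its non-zero two-forms would have weight at least $4$. For $\M_n$, the singular locus is the locus of strictly polystable Higgs bundles \cite[Section 11]{Si}.

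Choose a central isogeny $\wt G=T\times G_1\times\dots\times G_s\to G$ with kernel $F$, where $T$ is a torus and the $G_i$ are simple and simply connected. Then
\begin{equation}\label{eq product}
\M_G=\M_{\wt G}/\Gamma,\qquad \M_{\wt G}=\M_T\times\M_{G_1}\times\dots\times\M_{G_s},\qquad\Gamma=H^1(X,F).
\end{equation}
Here $\M_T=J\times\Hb_T$ for an abelian variety $J$ of dimension $g\dim Z(G)$, and $\Hb_G$ is the product of the bases of the factors. The group $\Gamma$ acts on each factor by symplectic automorphisms over its base. It acts faithfully on the product, because a general $G$-Higgs bundle has only central automorphisms. Fixed loci of symplectic automorphisms of finite order have even codimension, so the quotient map is \'etale in codimension one.

Suppose finally that $G$ is semisimple and simply connected. By \cite[Theorem II.6]{Fa} (see also \cite{CP}), the regularly stable bundles have complement of codimension at least $2$ in the stack $\mathrm{Bun}_G$. Moreover, the cotangent bundle of their moduli space is open in $\M_G$ with complement of codimension at least $2$. Since $\Pic(\mathrm{Bun}_G)\cong\ZZ^s$ \cite{BH}, we obtain an injection
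\begin{equation}\label{eq class group}
\Cl(\M_G)\hookrightarrow\ZZ^s.
\end{equation}

\subsection{Integral functors and Hochschild homology}\label{sc HH}

Let $V$ and $V'$ be torsors under $d$-dimensional abelian varieties over $k$. We call $\Pp\in D^b(V\times V')$ \emph{non-degenerate} if the morphism
\[
V_{\ol k}\longrightarrow\Pic(V'_{\ol k}),\qquad x\longmapsto\det\bigl(\Pp|_{\{x\}\times V'}\bigr)
\]
has finite fibres, that is, if it is a translate of an isogeny. The condition is symmetric in $V$ and $V'$, because the dual of an isogeny is an isogeny. The Poincar\'e bundle is non-degenerate.

An $R$-linear functor $\Perf(M')\to\Perf(M)$ between Lagrangian fibrations over $\Spec R$ can be localized on the base. Its localization at the generic point has a kernel in $D^b(M_k\times M'_k)$ \cite[Theorem 8.15]{Toe}, which we call the \emph{generic kernel}.

We use Hochschild homology relative to $\CC$, with the following properties \cite{Ke1,Ke2,We}.
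\begin{enumerate}
\item[(H1)] It is functorial for dg functors, and additive: an exact triangle of dg functors $T'\to T\to T''$ gives $\HH_*(T)=\HH_*(T')+\HH_*(T'')$.
\item[(H2)] For a commutative $\CC$-algebra $S$ there is a map
\[
\epsilon:\HH_2(\Perf S)=\HH_2(S)\longrightarrow\Omega^2_{S/\CC},\qquad a_0\otimes a_1\otimes a_2\longmapsto\tfrac12\,a_0\,da_1\wedge da_2,
\]
which is natural in $S$.
\item[(H3)] For a smooth variety $Z$ one has $\HH_2(\Perf Z)\cong\bigoplus_qH^q(Z,\Omega_Z^{q+2})$, compatibly with restriction to open sets, and this is $\epsilon$ when $Z$ is affine. Hence a two-form $\eta$ on $Z$ lifts to a class $\hat\eta$ with $\epsilon(\hat\eta|_V)=\eta|_V$ for every affine open $V\subset Z$.
\end{enumerate}

\section{A K\"ahler differential from a Poincar\'e kernel}\label{sc form}

In this section $h:(M,\sigma)\to B$ and $h':(M',\sigma')\to B$ are Lagrangian fibrations of relative dimension $d$ over $B=\Spec R$.

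\subsection{Curves in the smooth locus}

The first lemma is essentially due to Matsushita \cite{Ma1}, \cite[Theorem 3.1]{Ma2}. We give the argument because our varieties need not be compact.

\begin{lemma}\label{lm fibre dimension}
If $M$ is terminal, then $\dim\bigl(M^{\sing}\cap h^{-1}(b)\bigr)\leq d-2$ for every $b\in B$.
\end{lemma}

\begin{proof}
Let $\nu:\wt M\to M$ be a functorial resolution and $\wt\sigma$ the extension of $\sigma$. Since $R\nu_*\Oo_{\wt M}=\Oo_M\cong R\nu_*\omega_{\wt M}$, the sheaf $R^2(h\nu)_*\Oo_{\wt M}$ is torsion-free \cite[Theorem 2.1]{Ko}. The complex conjugate of $\wt\sigma$ defines a holomorphic section of this sheaf. The section vanishes over $B^\circ$, hence everywhere. By Hodge theory, $\wt\sigma$ then pulls back to zero on every smooth projective variety mapping to a fibre of $h\nu$. It therefore vanishes on every complex submanifold contained in such a fibre.

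Let $W$ be a component of $M^{\sing}\cap h^{-1}(b)$. Near a general point, $W$ is smooth and lies in a single leaf $S$, with $\dim S\leq 2d-4$. Locally $M\cong S\times N$, and by functoriality $\wt M\cong S\times\wt N$, where $\wt\sigma$ is the sum of the symplectic form of $S$ and a form on $\wt N$. Choose $y\in\wt N$ over the base point of $N$. Then $W\times\{y\}$ lies in a fibre of $h\nu$. So $W$ is isotropic in $S$, and $\dim W\leq d-2$.
\end{proof}

\begin{lemma}\label{lm curves}
Suppose that $M'$ is terminal and let $b\in B$. After shrinking $B$ around $b$, there is a smooth closed subvariety $i:Z\hookrightarrow M'$, contained in the smooth locus, whose general fibre $Z_t$ is a smooth complete intersection curve of very ample divisors in $M'_t$.
\end{lemma}

\begin{proof}
Embed $M'$ in $\mathbb P^N\times B$ and cut it with $d-1$ general hyperplanes of $\mathbb P^N$. By Lemma \ref{lm fibre dimension}, the intersection misses the singular points of $M'$ over $b$. By properness it misses them over a neighbourhood of $b$. Now apply Bertini's theorem.
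\end{proof}

\subsection{Isogenies and volume forms}

Let $\Aa$ and $\Aa'$ be the abelian schemes over $B^\circ$ attached to $M$ and $M'$. Both have Lie algebra $T^*B^\circ$, so the differential of a homomorphism between them has a determinant.

\begin{lemma}\label{lm unit}
If $\psi:\Aa\to\Aa'$ is an isogeny, then $u=\det(d\psi)$ extends to a nowhere vanishing holomorphic function on $B$.
\end{lemma}

\begin{proof}
Let $e$ be the degree of $\psi$. Over a ball in $B^\circ$, the identifications \eqref{eq action angle} turn $\psi$ into a covering of $M'$ by $M$ of degree $e$, with $\psi^*\sigma'^d=u\,\sigma^d$. So the measures $\mu=h_*|\sigma^d|^2$ and $\mu'=h'_*|\sigma'^d|^2$ on $B^\circ$ satisfy
\[
|u|^2\mu=e\,\mu'.
\]
Both measures have finite mass near every point of $B$, because the volume forms extend to resolutions, which are proper over $B$. Hence $u\,\sigma^d$ is locally square integrable, and it extends holomorphically to $M^{\reg}$. By normality $h^*u$ extends to $M$, so $u$ extends to $B$. The same argument on $M'$ shows that $u^{-1}$ extends.
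\end{proof}

\subsection{The smoothness criterion}

\begin{proposition}\label{pr form}
Let $Z\subset M'$ be as in Lemma \ref{lm curves}, let $U\subset M$ be a non-empty affine open set, and let $T:\Perf(M')\to\Perf(U)$ be an $R$-linear functor. Suppose that $T_k$ is the restriction to $U_k$ of the integral functor of a non-degenerate kernel $\Pp\in D^b(M_k\times M'_k)$. Then there are $\tau\in H^0(U,\Omega_U^2)$ and a nowhere vanishing holomorphic function $u$ on $B$ such that
\[
\tau^d=(h^*u)\,\sigma^d\quad\text{on } U\cap M^{\reg}.
\]
\end{proposition}

\begin{proof}
Since $Z$ is closed and lies in the smooth locus of $M'$, the functor $i_*$ preserves perfect complexes. Let $\hat\sigma\in\HH_2(\Perf Z)$ be a lift of $\sigma'|_Z$ as in (H3), and set
\[
\tau=\epsilon\bigl(\HH_2(T\circ i_*)(\hat\sigma)\bigr).
\]
It is enough to check the formula on some non-empty analytic open subset of $U$.

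We first compute $\tau$ at the generic point. Let $K$ be an algebraic closure of $\CC(M)$. Consider the smooth connected projective curve $C=Z\times_B\Spec K$, with projection $q:C\to Z$. A complex $Q\in D^b(C)$ defines a functor
\[
T_Q:\Perf(Z)\longrightarrow\Perf(K),\qquad F\longmapsto R\Gamma(C,q^*F\otimes Q).
\]
Put $\tau(Q)=\epsilon(\HH_2(T_Q)(\hat\sigma))\in\Omega^2_{K/\CC}$. By (H1), this defines a homomorphism on $K_0(C)$. We know its values on generators:
\begin{itemize}
\item For $s\in C(K)$, the functor $T_{\Oo_s}$ is the pull-back along $s:\Spec K\to Z$. By (H2) and (H3), $\tau(\Oo_s)=s^*\sigma'$.
\item The functor $T_{\Oo_C}$ factors through $\Perf(k)$. Hence $\tau(\Oo_C)=h^*\beta$ for some $\beta\in\Omega^2_{k/\CC}$.
\end{itemize}
Now let $Q$ be the pull-back of $\Pp$ to $C$. By base change and the projection formula, $T_Q$ is $T\circ i_*$ followed by pull-back to $\Spec K$. So $\tau(Q)$ is the image of $\tau$ in $\Omega^2_{K/\CC}$. Let $r$ be the rank of $Q$, and write $\det Q\cong\Oo_C(\sum m_js_j)$. Then $[Q]=r[\Oo_C]+\sum m_j[\Oo_{s_j}]$ in $K_0(C)$, and therefore
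\begin{equation}\label{eq Mumford}
\tau=r\,h^*\beta+\sum_jm_j\,s_j^*\sigma'.
\end{equation}

Shrink $B^\circ$ so that $Z$ is smooth over it, $\beta$ is regular on it, and $\det\Pp$ extends to a line bundle $\Dd$ on the fibre product over it. There is a non-empty \'etale $U'\to U\cap h^{-1}(B^\circ)$ on which the $s_j$ are $B$-morphisms to $Z$, the identity \eqref{eq Mumford} holds, and
\begin{equation}\label{eq divisor}
\Dd|_{\{y\}\times Z_t}\cong\Oo_{Z_t}\Bigl(\sum_jm_js_j(y)\Bigr)\qquad\text{for } y\in U' \text{ over } t\in B^\circ.
\end{equation}
Consider the composition
\[
\psi:\Aa\longrightarrow\Pic^0(M'/B^\circ)\longrightarrow\Pic^0(Z/B^\circ)\longrightarrow\Aa'.
\]
The first arrow is defined by $\Dd$, the second is restriction, and the third sums the points of a divisor. The first is an isogeny because $\Pp$ is non-degenerate. The differential of the composition of the other two is given, up to a non-zero constant, by the Hermitian form $\sqrt{-1}\int_{Z_t}\alpha\wedge\ol\alpha$ on $H^0(M'_t,\Omega^1)$. This form is positive definite, because restriction of one-forms to $Z_t$ is injective by the Lefschetz theorem. Hence $\psi$ is an isogeny.

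Choose action-angle coordinates $(t,z)$ on $M$ and $(t,w)$ on $M'$ over the same ball, and let $(\psi_{il}(t))$ be the matrix of $d\psi$. By \eqref{eq divisor} and Abel's theorem, the sum $\sum m_js_j(y)$, taken in the group $M'_t$, differs from $\psi(y)$ by an element depending only on $t$. On a small open set write $s_j=(t,w^{(j)}(t,z))$. Then
\[
\sum_jm_j\,w_i^{(j)}(t,z)=\sum_l\psi_{il}(t)\,z_l+c_i(t)
\]
for some holomorphic functions $c_i$. As $\sigma'=\sum dt_i\wedge dw_i$ is linear in $w$, equation \eqref{eq Mumford} becomes
\[
\tau=\sum_{i,l}\psi_{il}(t)\,dt_i\wedge dz_l+\sum_{i<l}\gamma_{il}(t,z)\,dt_i\wedge dt_l
\]
for some functions $\gamma_{il}$. A top form contains all of $dz_1,\dots,dz_d$, so the second sum does not contribute to $\tau^d$. Thus $\tau^d=\det(d\psi)\,\sigma^d$, and Lemma \ref{lm unit} completes the proof.
\end{proof}

\begin{theorem}\label{tm smoothness}
Suppose that $M'$ is terminal. Let $U\subset M$ be a non-empty open set and $T:\Perf(M')\to\Perf(U)$ an $R$-linear functor. If $T_k$ is the restriction to $U_k$ of the integral functor of a non-degenerate kernel on $M_k\times M'_k$, then $U$ is smooth.
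\end{theorem}

\begin{proof}
Let $x\in U$. Shrink $B$ around $h(x)$ as in Lemma \ref{lm curves}, replace $U$ by an affine neighbourhood of $x$, and apply Proposition \ref{pr form}. Since $\tau$ is a K\"ahler differential, $\pi^d(\tau^d)$ is a function on $U$ lying in the image of $\pi^d$. On the smooth locus it is a non-zero constant multiple of $h^*u$, so it vanishes nowhere on $U$. By \eqref{eq Poisson}, $x$ is a smooth point.
\end{proof}

\section{Branes on the singular locus}\label{sc branes}

Let $M\to B$ and $M'\to B$ be Lagrangian fibrations with $M'$ terminal, and let $\Pp\in D^b(M\times_BM')$ be non-degenerate on the generic fibre. Regard $\Pp$ as a complex on $M\times M'$, with projections $p$ and $p'$, and set
\[
\Phi(F)=p'_*(\Pp\otimes p^*F),\qquad\Phi'(F')=p_*(\Pp\otimes p'^*F').
\]
If $F$ is a complex on $M$ and $\Gg$ is a perfect complex on $M'$, then
\begin{equation}\label{eq transpose}
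R\Gamma\bigl(M',\Phi(F)\otimes\Gg\bigr)\cong R\Gamma\bigl(M,F\otimes\Phi'(\Gg)\bigr).
\end{equation}
The following statement contains Theorem \ref{tm A}.

\begin{theorem}\label{tm points}
For $x\in M$, the complex $\Phi(\Oo_x)$ is bounded if and only if $M$ is smooth at $x$.
\end{theorem}

\begin{proof}
If $x$ is a smooth point, then $\Oo_x$ is perfect and $\Phi(\Oo_x)$ is bounded. For the converse we may take $B$ affine. Let $\Gg$ generate $\Perf(M')$ as a thick subcategory. The complex $\Phi'(\Gg)$ is bounded and coherent. If $\Phi(\Oo_x)$ is bounded, then so is $\Oo_x\otimes\Phi'(\Gg)$, by \eqref{eq transpose}. Hence $\Phi'(\Gg)$ is perfect on a neighbourhood $U$ of $x$. It follows that $\Phi'$ defines an $R$-linear functor $\Perf(M')\to\Perf(U)$, and $U$ is smooth by Theorem \ref{tm smoothness}.
\end{proof}

\begin{corollary}\label{co branes}
Let $N\subset M^{\sing}$ be a closed subvariety, $F$ a coherent $\Oo_N$-module with support $N$, and $\Theta$ a very ample line bundle on $M$. Then $\Phi(F\otimes\Theta^j)$ is unbounded for at least one among any $2d+1$ consecutive integers $j$.
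\end{corollary}

\begin{proof}
Any $2d+1$ consecutive powers of $\Theta$ generate $\Perf(M)$ as a thick subcategory \cite[Theorem 4]{O3}. If the claim fails, then $\Phi(F\otimes\Kk)$ is bounded for every perfect complex $\Kk$. Let $x$ be a smooth point of $N$ at which $F$ is locally free. Let $\Kk$ be the Koszul complex on generators of the maximal ideal of $\Oo_{M,x}$, extended by zero. Since $\Oo_{N,x}$ is regular, $F\otimes\Kk$ is a non-zero direct sum of shifts of $\Oo_x$. This contradicts Theorem \ref{tm points}.
\end{proof}

For $M=M'=\M_n$ with $n\geq2$, the corollary applies to the Cartan branes $\mathbf{Car}(\mathcal L)$ of \cite[Section 4]{FP}. It also applies to any non-zero vector bundle on the locus $\M_{\ol r}$ of a proper Levi subgroup \cite[Section 7]{FP}. Thus the functor used in \cite{FP}, which is defined on sheaves on the Cartan locus, cannot be replaced by a relative transform of $D^b(\M_n)$.

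\begin{proof}[Proof of Theorem \ref{tm B}]
Suppose that all spectral curves over $B$ are integral. A Hitchin section identifies $h^{-1}(B)$ with their relative compactified Jacobian of degree zero. The extension then exists by \cite[Theorem C]{Ar}, which holds in families.

Suppose instead that the spectral curve over some $b\in B$ is not integral. Its equation is then the product of two spectral equations of lower rank. Each is realized by a polystable Higgs bundle of degree zero, since the Hitchin map is surjective. Their direct sum is a singular point $x\in h^{-1}(b)$. By Theorem \ref{tm points}, no extension of the Poincar\'e bundle sends $\Oo_x$ to a bounded complex.
\end{proof}

\begin{remark}
Passing to the orbifolds and $B$-fields of \cite{HT} does not remove the obstruction. Let finite groups $\Gamma$ and $\Gamma'$ act faithfully and symplectically on $M$ and $M'$ over an affine base. Let $\alpha$ and $\alpha'$ be classes of Azumaya algebras on the quotient stacks. Suppose that an $R$-linear functor
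\[
\Perf([M'/\Gamma'],\alpha')\longrightarrow\Perf([M/\Gamma],\alpha)
\]
is generically given by a twisted Poincar\'e bundle. Compose it with tensor products by twisted vector bundles, with the finite \'etale push-forward from $M'$, and with the pull-back to $M$. The result has non-degenerate generic kernel, so $M$ is smooth by Theorem \ref{tm smoothness}. In particular there is no such functor between the $\mathrm{SL}(n,\CC)$ moduli space of degree zero and its $\mathrm{PGL}(n,\CC)$ orbifold, for $n\geq 2$.
\end{remark}

\section{Derived equivalences}\label{sc equivalences}

In this section $h:M\to B=\Spec R$ is a terminal Lagrangian fibration. To study an equivalence with an unknown variety $Y$, we transport the tensor product by an ample line bundle on $Y$ to an autoequivalence of $\Perf(M)$. Theorem \ref{tm smoothness} can then be used with $M'=M$.

\subsection{Autoequivalences}

Let $\Psi$ be an $R$-linear autoequivalence of $\Perf(M)$. It induces one of $D^b(M_{\ol k})$, which we denote by the same letter, and we identify $M_{\ol k}$ with $A_{\ol k}$. By de Jong and Olsson \cite[Theorem 1.1]{dJO}, for each $x\in A(\ol k)$ the object $\Psi(\Oo_x)$ is a shift of a simple semi-homogeneous vector bundle $\Ee_x$ on a translate $S_x$ of an abelian subvariety. By Orlov \cite[Section 2]{O1}, $\Psi$ conjugates a translation into the composition of a translation and a twist by an element of $\Pic^0(A_{\ol k})$. So any two of the objects $\Psi(\Oo_x)$ differ by such a composition. This has two consequences.
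\begin{itemize}
\item The shift, the rank $r$ of $\Ee_x$ and the abelian subvariety are independent of $x$. The subvariety is therefore defined over $k$, and we denote it by $A_\Psi\subset A$.
\item If $S_x=S_y$, then semi-homogeneity gives $\Ee_y\cong\Ee_x\otimes N$ for some $N\in\Pic^0(S_x)$.
\end{itemize}

\begin{proposition}\label{pr complement}
Let $\mathcal B\to B$ be a projective abelian scheme acting on $M$ over $B$, and let $j:\mathcal B_k\to A$ be the induced homomorphism. If $\mathcal B_k\times A_\Psi\to A$ is an isogeny, then $M$ is smooth. In particular, $A_\Psi\neq A$ when $M$ is singular.
\end{proposition}

\begin{proof}
Let $L$ be a relatively ample line bundle on $\mathcal B$. The action map $a:\mathcal B\times_BM\to M$ is smooth and projective, so
\[
T(F)=a_*\bigl(L\boxtimes\Psi(F)\bigr)
\]
is an $R$-linear endofunctor of $\Perf(M)$. By Theorem \ref{tm smoothness}, it is enough to show that its generic kernel is non-degenerate.

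We work over $\ol k$. Let $H=j^{-1}(A_\Psi)$, a finite group, and put $m=r|H|$. The map $a:\mathcal B_{\ol k}\times S_x\to A_{\ol k}$ is finite \'etale. So, up to shift, $T(\Oo_x)$ is the vector bundle $F_x=a_*(L\boxtimes\Ee_x)$. Writing $t$ for translations, base change gives
\[
j^*F_x\cong\bigoplus_{w\in j^{-1}(S_x)}(t_{w*}L)^{\oplus r},\qquad F_x|_{S_x}\cong\bigoplus_{w\in H}t_{j(w)*}\Ee_x .
\]
Consider the points $x$ for which $\det F_x$ is a given line bundle. The set $j^{-1}(S_x)$ is a coset $w_x+H$. By the first formula, the class of $(t_{w_x*}L\otimes L^{-1})^{m}$ is the same for all these points. As $L$ is ample, there are only finitely many possibilities for $w_x$, and hence for $S_x$.

If two of these points satisfy $S_x=S_y$, write $\Ee_y\cong\Ee_x\otimes N$ with $N\in\Pic^0(S_x)$. The second formula shows that $N^{m}$ is trivial. So only finitely many objects $\Psi(\Oo_x)$ occur. Since $\Psi$ is an equivalence, there are only finitely many such points, as required. For the last assertion, take $\mathcal B$ trivial.
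\end{proof}

\subsection{Equivalences with an arbitrary variety}

Let $Y$ be a variety. An exact $\CC$-linear equivalence $D^b(M)\simeq D^b(Y)$ preserves perfect complexes \cite[Proposition 1.11]{O2}, and their dg enhancement is unique \cite{LO}. So if such an equivalence exists, there is also a dg equivalence
\[
\Phi:\Perf(M)\longrightarrow\Perf(Y),
\]
which we now fix.

\begin{lemma}\label{lm linear}
There is a projective morphism $f:Y\to B$ for which $\Phi$ is $R$-linear. Its generic fibre $Y_k$ is smooth and geometrically connected of dimension $d$.
\end{lemma}

\begin{proof}
An $R$-linear structure on a $\CC$-linear dg category is a map of $E_2$-algebras from $R$ to its Hochschild cochains \cite[Section 5.3]{Lu}. For $\Perf(Y)$ these are $\RHom_{Y\times Y}(\Oo_\Delta,\Oo_\Delta)$ \cite{Toe}. They have no negative cohomology, and $H^0$ is $H^0(Y,\Oo_Y)$. Since $R$ is concentrated in degree zero, such maps correspond, up to homotopy, to ring homomorphisms $R\to H^0(Y,\Oo_Y)$. So the $R$-linear structure transported by $\Phi$ comes from a morphism $f:Y\to B$, and $H^0(Y,\Oo_Y)=R$.

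For $F\in\Perf(Y)$, the $R$-modules $H^i(Y,F)=\Ext^i(\Phi^{-1}\Oo_Y,\Phi^{-1}F)$ are finitely generated. Suppose that $f$ is not proper. A curve through the boundary of a relative projective compactification then gives a closed affine curve $C\subset Y$ that is not finite over $B$. Take a Koszul complex $F$ with support $C$. One of its cohomology sheaves has support $C$, and its module of sections, which equals some $H^i(Y,F)$, is finite over $R$. The ring $\Oo(C)$ is a subquotient of the endomorphism ring of this $R$-module, so it is finite over $R$, a contradiction. Hence $f$ is projective.

Finally, $\Perf(Y_k)\simeq\Perf(M_k)$ is a smooth dg category over $k$, so $Y_k$ is smooth \cite[Section 3]{O4}. It is geometrically connected because $H^0(\Oo_{Y_k})=k$, and dimension is a derived invariant of smooth projective varieties.
\end{proof}

Choose an ample line bundle $L$ on $Y$, and define the $R$-linear autoequivalence
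\[
\Psi=\Phi^{-1}\circ(L\otimes-)\circ\Phi .
\]
For $x\in M_k(\ol k)$ write $E_x=\Phi(\Oo_x)\in D^b(Y_{\ol k})$.

\begin{lemma}\label{lm supports}
One has the following.
\begin{enumerate}
\item If $\dim\supp E_x=e$ for general $x$, then $\dim A_{\Psi^j}\geq e$ for $j\gg0$.
\item If $A_\Psi=0$, then $\Phi_k$ is the composition of an isomorphism $M_k\cong Y_k$, a twist by a line bundle and a shift.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W\subset M_{\ol k}\times Y_{\ol k}$ be the support of the kernel of $\Phi_{\ol k}$, and let $p$ and $q$ be the projections. The fibre $W_x$ is $\supp E_x$, and the kernel of the inverse functor also has support $W$. By Serre vanishing and relative global generation,
\[
\supp\Psi^j(\Oo_x)=p\bigl(W\cap q^{-1}(W_x)\bigr)\qquad\text{for } j\gg0 .
\]
Choose $(x,y)$ in a component of $W$ of dimension $d+e$. The fibre of this component over $y$ has dimension at least $e$, and $p$ embeds it in the right-hand side.

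(2) Every $\Psi^j(\Oo_x)$ is a shifted skyscraper sheaf, so
\[
\sum_i\dim\Ext^i(E_x,E_x\otimes L^j)\leq 2^d\qquad\text{for all } j\geq 0 .
\]
For $j\gg0$ the left-hand side is the sum of the Hilbert polynomials of the cohomology sheaves of $E_x^\vee\otimes E_x$. Hence $E_x$ has finite support. It is simple and has no negative self-extensions, so it is a shifted skyscraper sheaf \cite[Lemma 4.5]{Hu}. By \cite[Corollaries 5.23 and 6.14]{Hu}, the kernel of $\Phi_{\ol k}$ is a shifted line bundle on the graph of an isomorphism. This description descends to $k$.
\end{proof}

Proposition \ref{pr complement} and Lemma \ref{lm supports}(1) already show that a singular $M$ has no Fourier--Mukai dual: the transform of a general point is never supported on a whole fibre. When the conclusion of Lemma \ref{lm supports}(2) holds, we can also determine the singularities of $Y$.

\begin{proposition}\label{pr crepant}
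Suppose that $A_\Psi=0$, and identify $M_k$ with $Y_k$. Then $Y$ is normal with rational Gorenstein singularities, and the rational form $\sigma^d$ trivializes $\omega_Y$.
\end{proposition}

\begin{proof}
Let $\omega_B^\bullet$ be the dualizing complex of $B$, and put $E=\Phi^{-1}(\Oo_Y)$. The form $\sigma^d$ identifies $h^!\omega_B^\bullet$ with $\Oo_M[2d]$. Grothendieck duality then gives a trace
\[
\mathrm{tr}:\RHom(E,E)[2d]\longrightarrow\omega_B^\bullet
\]
such that, for every perfect $F$, composition followed by $\mathrm{tr}$ induces an isomorphism
\[
\RHom(F,E)[2d]\cong\RHom_R\bigl(\RHom(E,F),\omega_B^\bullet\bigr).
\]
Transporting by $\Phi$, we get a map $R\Gamma(Y,\Oo_Y)[2d]\to\omega_B^\bullet$ with the same property. Its adjoint $\Oo_Y[2d]\to f^!\omega_B^\bullet$ induces an isomorphism on $\RHom(F,-)$ for every perfect $F$ on $Y$, so it is an isomorphism. Thus $Y$ is Gorenstein, and we have found a generator $\eta$ of $\omega_Y$.

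Over $k$, the object $E$ is a shifted line bundle, and $\Phi_k$ is as in Lemma \ref{lm supports}(2). So the functionals on $H^d(M_k,\Oo)=H^d(Y_k,\Oo)$ defined by $\sigma^d$ and by $\eta$ agree up to sign. By Serre duality, $\eta=\pm\sigma^d$.

Let $p:W\to M$ and $q:W\to Y$ be a common resolution. The form $\sigma^d$ is regular on $W$, so the injection $q_*\omega_W\to\omega_Y$ is surjective. By Grauert--Riemenschneider vanishing, $Rq_*\omega_W\cong\omega_Y$. Dualizing gives $\Oo_Y\cong Rq_*\Oo_W$, so $Y$ is normal with rational singularities.
\end{proof}

\begin{theorem}\label{tm reconstruction}
Let $M\to\Spec R$ be a terminal Lagrangian fibration such that
\begin{enumerate}
\item[(a)] $A_\Psi=0$ for every $R$-linear autoequivalence $\Psi$ of $\Perf(M)$, and
\item[(b)] every Weil divisor on $M$ that is ample on $M_k$ is $\QQ$-Cartier and ample.
\end{enumerate}
Then every variety $Y$ with $D^b(Y)\simeq D^b(M)$ is isomorphic to $M$.
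\end{theorem}

\begin{proof}
By (a), Proposition \ref{pr crepant} applies. Let $W$, $p$ and $q$ be as in its proof. Since $M$ is terminal, $\sigma^d$ vanishes along every $p$-exceptional divisor. Since $\sigma^d$ generates $\omega_Y$, every such divisor is $q$-exceptional.

Regard $L$ as a Cartier divisor. By (b), the divisor $D=p_*q^*L$ is $\QQ$-Cartier and ample. The difference $p^*D-q^*L$ is $p$-exceptional, hence $q$-exceptional. It is $q$-nef, and its negative is $p$-nef. Applying the negativity lemma \cite[Lemma 3.39]{KoM} to both morphisms gives $p^*D=q^*L$. So $M$ and $Y$ are the $\mathrm{Proj}$ of the same section ring on $W$.
\end{proof}

\begin{corollary}\label{co rank one}
Let $M\to\Spec R$ be a terminal Lagrangian fibration with $M$ singular and $\Cl(M)$ of rank one. Then every variety derived equivalent to $M$ is isomorphic to $M$.
\end{corollary}

\begin{proof}
An ample class spans $\Cl(M)\otimes\QQ$, which gives (b). The map $\Cl(M)\to\Pic(M_k)$ is surjective, so every nef divisor on $M_k$ is ample or numerically trivial. If $A$ had a non-zero proper abelian subvariety $A'$, the pull-back of an ample divisor on $M_k/A'$ would be neither. So $A$ is simple, and (a) follows from Proposition \ref{pr complement}.
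\end{proof}

\section{Reductive groups and Langlands duality}\label{sc reductive}

We return to $M=\M_G$ and $B=\Hb_G=\Spec R$, with the notation of \eqref{eq product}. Let $B_i^\circ\subset\Hb_{G_i}$ be a dense affine open set over which $\M_{G_i}$ is a torsor under an abelian scheme $\Aa_i$, and let $A_i$ be the pull-back of $\Aa_i$ to $k=\CC(B)$. Up to isogeny,
\[
A=J_k\times A_1\times\dots\times A_s .
\]
By \eqref{eq class group}, the class group of $\M_{G_i}$ has rank one, and this remains true after taking the product with an affine space. As in the proof of Corollary \ref{co rank one}, it follows that each $A_i$ is simple over $k$.

\begin{proposition}\label{pr centre}
For every $R$-linear autoequivalence $\Psi$ of $\Perf(\M_G)$, the subvariety $A_\Psi$ is contained in the image of $J_k$.
\end{proposition}

\begin{proof}
We work up to isogeny and suppose that $A_\Psi\not\subset J_k$. Let $J'$ be a complement of $J_k\cap A_\Psi$ in $J_k$. Like every abelian subvariety of $J_k$, it is defined over $\CC$. Choose a maximal subset $I\subset\{1,\dots,s\}$ such that the sum
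\[
A_\Psi+J'+\sum_{i\in I}A_i
\]
is direct. As the $A_i$ are simple, this sum is $A$. As $A_\Psi+J'$ strictly contains $J_k$, some index $l$ does not belong to $I$.

Let $B'\subset B$ be the affine open set where the $i$-th coordinate lies in $B_i^\circ$ for all $i\in I$. The abelian scheme $J'\times\prod_{i\in I}\Aa_i$ over $B'$ acts on $\M_{\wt G}|_{B'}$. The action is by Hamiltonian flows of functions on the base, so it commutes with $\Gamma$ and descends to $\M_G|_{B'}$. By Proposition \ref{pr complement}, $\M_G|_{B'}$ is smooth. The quotient map is \'etale in codimension one, so purity of the branch locus shows that $\M_{\wt G}|_{B'}$ is smooth as well. This is impossible, because it has the singular variety $\M_{G_l}$ as a factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm C}]
Part (3) follows from Proposition \ref{pr centre} and Lemma \ref{lm supports}(1), since $\dim J=g\dim Z(G)$.

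For (1), let $G$ be semisimple and check the hypotheses of Theorem \ref{tm reconstruction}. Here $J=0$, so (a) is Proposition \ref{pr centre}. Let $\Theta_i$ be the pull-back to $\M_{\wt G}$ of an ample divisor on $\M_{G_i}$. These divisors are independent on the generic fibre, so by \eqref{eq class group} they form a basis of $\Cl(\M_{\wt G})\otimes\QQ$. Let $\rho:\M_{\wt G}\to\M_G$ be the quotient map and $D$ a Weil divisor on $\M_G$ that is ample on the generic fibre. Then $\rho^*D$ is $\QQ$-linearly equivalent to $\sum c_i\Theta_i$ with all $c_i>0$, so it is $\QQ$-Cartier and ample. Taking norms under $\rho$ shows that $D$ is $\QQ$-Cartier, and it is ample because $\rho$ is finite and surjective. This proves (b).

For (2), the group $\Gamma$ acts freely in codimension one on $\M_{\wt G}$, whose invertible functions are constant. This gives an exact sequence
\[
0\longrightarrow\mathrm{Hom}(\Gamma,\CC^\times)\longrightarrow\Cl(\M_G)\longrightarrow\Cl(\M_{\wt G}).
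\]
By \eqref{eq class group}, the torsion subgroup of $\Cl(\M_G)$ therefore has order $|\Gamma|=|\pi_1(G)|^{2g}$. If $\M_G$ and $\M_{G^\vee}$ are derived equivalent, they are isomorphic by (1). Hence $|\pi_1(G)|=|\pi_1(G^\vee)|=|Z(G)|$. The simple groups with this property are $\mathrm{SL}(a^2,\CC)/\mu_a$, the groups $\mathrm{SO}(2m,\CC)$, the half-spin groups, $G_2$, $F_4$ and $E_8$. Each is isomorphic to its Langlands dual. The converse is clear.
\end{proof}

For these self-dual groups, part (3) shows that the equivalences that do exist are unrelated to the duality of the Hitchin fibres. So for every semisimple group satisfying Assumption \ref{assumption}, a Fourier--Mukai formulation of mirror symmetry on the singular locus needs a category other than $D^b(\M_G)$, such as those proposed in \cite{PT1,PT2}.

\end{document}
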